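\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\CC}{\mathbb{C}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{remark}
\newtheorem{notation}{Notation}

\title{The codimension growth of basic algebras\\ by counting invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a basic algebra over an algebraically closed field of characteristic zero, with Kemer index $(d,s)$ and with $q$ simple components. Aljadeff, Janssens and Karasik proved Giambruno's conjecture that $c_n(A)=\Theta(n^{\frac{q-d}{2}+s}d^n)$. We give a short proof. It compares $c_n(A)$ directly with the number of invariant multilinear forms on $A/J(A)$, which is an integral over a compact group of dimension $d-q$. In a supplementary section we show that $c_n(A)/(n^{\frac{q-d}{2}+s}d^n)$ has a limit even if $A$ has no unit.
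\end{abstract}

\section{Introduction}

Consider an associative PI algebra $W$ over a field $F$ of characteristic $0$. Write $\Id(W)$ for its ideal of polynomial identities and $P_n$ for the space of multilinear polynomials in $x_1,\ldots,x_n$. The $n$th codimension of $W$ is $c_n(W)=\dim P_n/(P_n\cap\Id(W))$. Equivalently, it is the dimension of the space of maps $W^n\to W$ defined by elements of $P_n$. It does not change under extension of scalars, so we take $F$ algebraically closed.

The codimensions grow at most exponentially, by a theorem of Regev \cite{Reg72}. For affine $W$, Giambruno and Zaicev \cite{GZ98} showed that $\sqrt[n]{c_n(W)}$ tends to an integer $\exp(W)$. The work of Berele and Regev \cite{BR}, completed in \cite{GZ14}, refines this to $c_n(W)=\Theta(n^t\exp(W)^n)$. The number $t=t(W)$ is called the polynomial part, and that work leaves its value undetermined.

Kemer's theory \cite{Kem,AKK,AGPR} reduces the computation of $t$ to a special class of algebras. The \emph{parameter} of a finite dimensional algebra $A$ with radical $J$ is $\Par(A)=(\dim A/J,\,s)$, where $s$ is the least integer with $J^{s+1}=0$. One calls $A$ \emph{basic} (or fundamental) unless it has the same identities as a finite product of algebras whose parameters are lexicographically smaller. After an extension of scalars, an affine PI algebra $W$ has the same identities as a finite product of basic algebras $B_j$. Then $\max_j c_n(B_j)\le c_n(W)\le\sum_j c_n(B_j)$, so it is enough to understand the basic case.

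\begin{conjecture}[Giambruno]
If $A$ is basic, $\Par(A)=(d,s)$ and $A/J$ has $q$ simple components, then $t(A)=\frac{q-d}{2}+s$.
\end{conjecture}

The case of matrix algebras is due to Regev \cite{Reg84}, and that of block triangular matrices to Giambruno and Zaicev \cite{GZ03}. The full conjecture was proved by Aljadeff, Janssens and Karasik \cite{AJK}. Analogues for algebras with involution and for superalgebras appear in \cite{GLP,GL}. The proof in \cite{AJK} passes to a truncated free product, sorts its generic monomials by paths, and compares the pieces with tensor products of multilinear spaces of the simple components. It then applies Regev's asymptotics for each component and sums the results with a theorem of Beckner and Regev \cite{BecReg}.

We need none of these steps. Let $a_n$ be the dimension of the space of conjugation invariant $n$-linear forms on $A/J$. We prove that, for a constant $c$,
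\begin{equation}\label{eq:plan}
\binom{n-c}{s}a_{n-c-s}\ \le\ c_n(A)\ \le\ \sum_{k=0}^{s}\binom nk(\dim A)^{k+1}a_{n-k}\qquad(n\ge c+s).
\end{equation}
The right inequality holds because polynomials commute with automorphisms. The left one holds because a Kemer polynomial absorbs every invariant form. Finally, $a_n$ is the integral of the $n$th power of a nonnegative function over a compact group of dimension $d-q$, and this accounts for the exponent $\frac{q-d}{2}$.

Several of the ideas are borrowed. From \cite{AJK} we keep the partial evaluation of a Kemer polynomial, and the observation that $n^s$ counts the positions of the radical variables. Codimensions were compared with invariants by Regev \cite{Reg84} for matrices, and by Karasik and Shpigelman \cite{KS} for graded simple algebras. Trace absorption goes back to Razmyslov and Zubrilin \cite{Raz,Zub}; see \cite{Pro16} for the case of basic algebras. Estimates for invariants of tensor powers such as Lemma \ref{lem:an} are well known \cite{Bia,ST}. What we add is that the comparison with invariants can be made for $A$ itself. For the lower bound this rests on absorbing the trace of each simple component separately, using only a part of an alternating set.

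Section \ref{sec:basic} recalls Kemer's description of basic algebras and estimates $a_n$. Section \ref{sec:conj} proves \eqref{eq:plan} and concludes with the theorem of \cite{AJK} in full (Theorem \ref{thm:main}). For unital $A$ that theorem also asserts an asymptotic equality, which is deduced there, as in \cite{AJK}, from \cite{BR}. Section \ref{sec:const} is a supplement on which nothing else depends. It proves the asymptotic equality without \cite{BR} and without a unit. We have not found the latter statement in the literature.

\begin{notation}
Throughout, $A=\bar A\oplus J$ is a Wedderburn--Malcev decomposition of a finite dimensional algebra, not necessarily unital. Here $\bar A=A_1\times\cdots\times A_q$ with $A_i=M_{d_i}(F)$, and $\Par(A)=(d,s)$, so $d=\sum d_i^2$. The projection $A\to\bar A$ is written $a\mapsto\bar a$, and $\tr_i$ is the matrix trace of the $i$th component of an element of $\bar A$. We assume $q\ge1$, since otherwise $c_n(A)$ is eventually zero. We write $u_n\simeq v_n$ if $u_n/v_n\to1$.
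\end{notation}

\section{Basic algebras}\label{sec:basic}

\subsection{Preliminaries}

The \emph{Kemer index} of $A$ is the lexicographically largest pair $(d',s')$ such that, for every $m$, some multilinear nonidentity of $A$ alternates in $m$ sets of $d'$ variables and in $s'$ sets of $d'+1$ variables, all these sets being disjoint.

\begin{theorem}[Kemer; see \cite{Kem,AKK}]\label{thm:kemer}
The basic algebras are exactly the finite dimensional algebras whose Kemer index equals their parameter.
\end{theorem}

The link between alternation and the radical is the following count, which is immediate from $\dim\bar A=d$ and $J^{s+1}=0$.
\begin{itemize}
\item[$(*)$] Suppose a multilinear polynomial has a nonzero evaluation in $\bar A\cup J$. Then at most $s$ of its variables take values in $J$, and each alternating set $B$ contains at least $|B|-d$ such variables.
\end{itemize}

From now on $F=\CC$. To justify this, choose a basis of $A$ made of matrix units of the $A_i$ and a basis of $J$. The structure constants generate a field $F_0$ which embeds in $\CC$. We descend $A$ to $F_0$ and extend scalars to $\CC$. This preserves the $d_i$, the parameter and the codimensions. It also preserves the Kemer index, because the multilinear polynomials with prescribed alternating sets are spanned by those with rational coefficients.

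\subsection{Invariants of the semisimple part}

Let $G=U(d_1)\times\cdots\times U(d_q)\subset\bar A$, and let $e$ be the unit of $\bar A$. Adjoin a unit $1$ to $A$, and let $g\in G$ act on $A$ as conjugation by $g+1-e$. This is an action by algebra automorphisms which preserves $\bar A$ and $J$. Put
\[
I_n=\Hom_G(\bar A^{\otimes n},\CC),\qquad a_n=\dim I_n .
\]

\begin{lemma}\label{lem:fft}
The space $I_n$ is spanned by the products $\tr_{i_1}(u_1)\cdots\tr_{i_r}(u_r)$, where the $u_j$ are nonempty monomials in which each of $x_1,\ldots,x_n$ occurs exactly once in total.
\end{lemma}

\begin{proof}
For $q=1$ this is the first fundamental theorem for matrix invariants \cite{Pro76,Raz}, since $U(k)$ is Zariski dense in $GL_k(\CC)$. In general, $\bar A^{\otimes n}$ is the direct sum of the $G$-modules $A_{j_1}\otimes\cdots\otimes A_{j_n}$. On each summand the invariant forms are spanned by products of invariant forms of the $q$ factors of $G$, hence by products of traces as above. Such a product vanishes on all the other summands.
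\end{proof}

\begin{lemma}\label{lem:an}
The following hold.
\begin{enumerate}
\item $\dim\Hom_G(\bar A^{\otimes n},V)\le a_n\dim V$ for every finite dimensional $G$-module $V$.
\item $a_n\simeq K n^{\frac{q-d}{2}}d^n$ for some $K>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The character of $\bar A$ is $\chi(g)=\sum_i|\tr_i g|^2\ge0$. With respect to normalized Haar measure,
\[
\dim\Hom_G(\bar A^{\otimes n},V)=\int_G\chi^n\chi_V\le\dim V\int_G\chi^n=a_n\dim V .
\]
The function $\chi$ descends to $\prod_i PU(d_i)$, a compact group of dimension $d-q$. There it attains its maximum $d$ only at the identity, because $|\tr_i g|=d_i$ forces the $i$th component of $g$ to be scalar. In the local coordinates $g=(\exp\sqrt{-1}H_i)_i$, with $H_i$ Hermitian and traceless,
\[
\chi(g)=d-\sum_i d_i\tr(H_i^2)+O(\|H\|^3).
\]
So the maximum is nondegenerate, and Laplace's method gives $\int\chi^n\simeq Kn^{-(d-q)/2}d^n$. (If $d=q$, the group is a point and $a_n=d^n$.)
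\end{proof}

\section{Giambruno's conjecture}\label{sec:conj}

\subsection{Upper bound}

This half holds for every finite dimensional algebra.

\begin{theorem}[Upper bound]\label{thm:upper}
For $n\ge s$ we have $c_n(A)\le\sum_{k=0}^s\binom nk(\dim A)^{k+1}a_{n-k}$.
\end{theorem}

\begin{proof}
Regard $p\in P_n$ as a map $A^n\to A$. For $T\subseteq\{1,\ldots,n\}$, let $p_T$ be its restriction to the tuples with $x_j\in J$ for $j\in T$ and $x_j\in\bar A$ for $j\notin T$. By multilinearity the $p_T$ determine the map $p$, and $p_T=0$ if $|T|>s$. Since $G$ acts by automorphisms, for $|T|=k$ we have
\[
p_T\in\Hom_G\bigl(\bar A^{\otimes(n-k)},\,\Hom(J^{\otimes k},A)\bigr).
\]
By Lemma \ref{lem:an}(1), this space has dimension at most $(\dim A)^{k+1}a_{n-k}$.
\end{proof}

\subsection{Lower bound}\label{sec:lower}

Let $p$ be a polynomial which is linear in each variable of a set $Y$, and let $u$ be a nonempty monomial not involving $Y$. Put
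\[
\partial_{Y,u}\,p=\sum_{y\in Y}p|_{y\to uy}.
\]
This operation preserves alternation in $Y$, and in any set of variables that occur neither in $Y$ nor in $u$. Also, if $p$ vanishes on $A$ whenever a given variable takes a value in $J$, then so does $\partial_{Y,u}\,p$, because $J$ is an ideal. The next lemma can therefore be applied repeatedly. For an ideal $L$ of $\bar A$, let $\Tr_L(a)$ be the trace of left multiplication by $a\in\bar A$ on $L$. Thus $\Tr_{A_i}=d_i\tr_i$.

\begin{lemma}[Trace absorption]\label{lem:absorb}
Suppose $p$ alternates in $Y$ and vanishes on $A$ whenever a variable of $Y$ takes a value in $J$. Let $L$ be an ideal of $\bar A$ with $\dim L=|Y|$. Then
\[
\partial_{Y,u}\,p=\Tr_L(\bar u)\,p
\]
under every evaluation in $A$ which sends $Y$ into $L+J$.
\end{lemma}

\begin{proof}
Fix the values of the variables outside $Y$. Then $p$ depends only on the elements $\bar y\in L$, for $y\in Y$, and so it is a linear map on the line $\bigwedge^{\dim L}L$. We have $\overline{uy}=\bar u\bar y$, and an endomorphism of $L$, extended as a derivation, acts on this line by its trace.
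\end{proof}

\begin{theorem}[Lower bound]\label{thm:lower}
If $A$ is basic, there is a constant $c$ such that $c_{n+c}(A)\ge\binom ns a_{n-s}$ for all $n\ge s$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:kemer}, $A$ has a multilinear nonidentity $f$ which alternates in $s$ sets of size $d+1$ and in a further set $Y$ of size $d$. By $(*)$ and multilinearity, $f$ vanishes whenever a variable of $Y$ takes a value in $J$.

Fix a nonzero evaluation of $f$ in which every value is a matrix unit of some $A_i$ or an element of $J$. By $(*)$, exactly $s$ variables $w_1,\ldots,w_s$ take values in $J$; call these values $b_1,\ldots,b_s$. Let $Z\supseteq Y$ be the set of remaining variables, and let $c=|Z|$. The variables of $Y$ take $d$ distinct values, so they run through all the matrix units. Hence $Y=Y_1\sqcup\cdots\sqcup Y_q$, where $Y_i$ is sent to a basis of $A_i$.

For a polynomial $p$, let $\hat p$ be the function on $A$ of the variables outside $Z$ obtained by giving the variables of $Z$ their fixed values. In particular $\hat f(b_1,\ldots,b_s)\neq0$. Let $E_n$ be the space of all $\hat p$ with $p$ multilinear in $Z\cup\{x_1,\ldots,x_n\}$. Then $\dim E_n\le c_{n+c}(A)$.

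Take a product $\phi=\tr_{i_1}(u_1)\cdots\tr_{i_r}(u_r)$ as in Lemma \ref{lem:fft}, in $n-s$ new variables $x$. The polynomial $p=\partial_{Y_{i_1},u_1}\cdots\partial_{Y_{i_r},u_r}f$ is multilinear. Applying Lemma \ref{lem:absorb} $r$ times, to the pairs $(Y_{i_j},A_{i_j})$, gives
\[
\hat p=d_{i_1}\cdots d_{i_r}\,\phi(\bar x)\,\hat f(w_1,\ldots,w_s).
\]
These products span $I_{n-s}$. After renaming the variables, we obtain a linear map
\[
\bigoplus_{|T|=s}I_{n-s}\longrightarrow E_n,\qquad
(\phi_T)\longmapsto\sum_T\phi_T(\bar x_j:j\notin T)\,\hat f(x_j:j\in T),
\]
where $T\subseteq\{1,\ldots,n\}$ and the arguments are listed in increasing order.

This map is injective. Indeed, fix $T$, and substitute $b_1,\ldots,b_s$ in the positions of $T$ and arbitrary elements of $\bar A$ elsewhere. If $T'\ne T$, one argument of $\phi_{T'}$ is some $\bar b_j=0$. So the sum reduces to $\phi_T(x_j:j\notin T)\,\hat f(b_1,\ldots,b_s)$, which determines $\phi_T$. Thus $\dim E_n\ge\binom ns a_{n-s}$.
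\end{proof}

We arrive at the theorem of Aljadeff, Janssens and Karasik.

\begin{theorem}\label{thm:main}
A basic algebra $A$ with $q$ simple components and Kemer index $(d,s)$ satisfies
\[
c_n(A)=\Theta\bigl(n^{\frac{q-d}{2}+s}d^n\bigr).
\]
If $A$ is unital, then $c_n(A)\simeq Cn^{\frac{q-d}{2}+s}d^n$ for some $C>0$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:kemer}, $(d,s)=\Par(A)$. Theorems \ref{thm:upper} and \ref{thm:lower} give \eqref{eq:plan}, and by Lemma \ref{lem:an}(2) both ends of \eqref{eq:plan} are $\Theta(n^{\frac{q-d}{2}+s}d^n)$.

Berele and Regev \cite{BR} proved that the codimensions of a unital algebra satisfying a Capelli identity, in characteristic $0$, are asymptotic to $Cn^t\ell^n$ for some constants $C>0$, $t$ and $\ell$. Finite dimensional algebras satisfy a Capelli identity, and the first assertion forces $\ell=d$ and $t=\frac{q-d}{2}+s$. (Alternatively, use Theorem \ref{thm:const} below.)
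\end{proof}

\section{The constant part}\label{sec:const}

The proof of Theorem \ref{thm:main} is complete. We now remove the citation of \cite{BR}, together with the need for a unit. The method combines modules over the trace algebra, as in \cite{Pro16}, with the concentration of codimensions on nearly rectangular diagrams, as in \cite{Reg84,BR}.

\subsection{Modules of covariants}

A polynomial map $h(\xi_1,\ldots,\xi_k)$ of vector variables is a \emph{highest weight vector} of weight $\mu$ if it is homogeneous of degree $\mu_i$ in $\xi_i$ and is unchanged when a multiple of $\xi_i$ is added to $\xi_j$, for $i<j$. For a finite dimensional $G$-module $V$, let $\mathcal C(V)$ be the space of $G$-equivariant polynomial maps $\bar A^d\to V$. Let $H(V)=\bigoplus_\mu H(V)_\mu$ be the span of its highest weight vectors, where $\mu$ runs over partitions with at most $d$ parts. For a graded subspace $M\subseteq H(V)$ put
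\[
\langle M\rangle_n=\sum_{\mu\vdash n}f^\mu\dim M_\mu ,
\]
where $f^\mu$ is the degree of the irreducible character of $S_n$ indexed by $\mu$. Schur--Weyl duality gives $\langle H(V)\rangle_n=\dim\Hom_G(\bar A^{\otimes n},V)$. Hence $\langle H(\CC)\rangle_n=a_n$ and $\langle M\rangle_n=O(a_n)$.

Call $\mu\vdash n$ \emph{balanced} if $\mu_1\le n/d+n^{2/3}$. All $d$ parts of $\mu$ are then $n/d+O(n^{2/3})$. We use two estimates.
\begin{itemize}
\item[(a)] \emph{Unbalanced partitions contribute $o(a_n)$ to $\langle M\rangle_n$.} Indeed, $\dim M_\mu$ is polynomially bounded in $n$, and $f^\mu\le n!/\prod\mu_i!$. By Hoeffding's inequality, the sum of these multinomial coefficients over unbalanced $\mu$ is at most $d^ne^{-2n^{1/3}}$.
\item[(b)] \emph{For a fixed partition $\alpha$ with at most $d$ parts, $f^{\mu+\alpha}\ge(1-o(1))d^{|\alpha|}f^\mu$ uniformly in balanced $\mu$.} Indeed, $f^\mu=n!\prod_{i<j}(l_i-l_j)/\prod l_i!$ with $l_i=\mu_i+d-i$. Adding $\alpha$ does not decrease any $l_i-l_j$, so $f^{\mu+\alpha}/f^\mu\ge\bigl(n/(\mu_1+d+|\alpha|)\bigr)^{|\alpha|}$.
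\end{itemize}

Let $\mathcal T\subseteq\mathcal C(\CC)$ be the unital algebra generated by the functions $\Tr_{\bar A}(u)$, for nonempty monomials $u$ in $\xi_1,\ldots,\xi_d$. It is a $GL_d$-stable domain. Put $\mathcal D=\mathcal T\cap H(\CC)$.

\begin{lemma}\label{lem:rank}
If $M$ is a graded $\mathcal D$-submodule of $H(V)$, then $\langle M\rangle_n/a_n$ converges.
\end{lemma}

\begin{proof}
By Hilbert's finiteness theorem, $\mathcal C(\CC)$ is a finitely generated algebra and $\mathcal C(V)$ is a finite module over it. By Lemma \ref{lem:fft} and polarization, the generators can be taken of the form $\tr_i(u)$. Each of these is a sum of eigenvalues of left multiplication by $u$ on $\bar A$, whose characteristic polynomial has coefficients in $\mathcal T$ by Newton's formulas. So $\mathcal C(V)$ is finite over a finitely generated subalgebra of $\mathcal T$, and is therefore a Noetherian $\mathcal T$-module.

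Choose a maximal $\mathcal T$-linearly independent family $h_1,\ldots,h_r$ of highest weight vectors in $M$, with weights $\alpha_1,\ldots,\alpha_r$. After multiplying them by powers of $\Tr_{\bar A}(\xi_1)$, we may assume that all $|\alpha_j|$ equal the same number $k$. Since $\mathcal TM$ is finitely generated, the ideal
\[
\Bigl\{\delta\in\mathcal T:\ \delta M\subseteq\bigoplus_j\mathcal Th_j\Bigr\}
\]
is nonzero. It is stable under the Borel subgroup of $GL_d$ which defines the highest weight vectors, so by the Lie--Kolchin theorem it contains some $0\ne\delta\in\mathcal D_\beta$. The Gram determinants $\det(\Tr_{\bar A}(\xi_i\xi_j))_{i,j\le m}$, for $1\le m\le d$, are nonzero elements of $\mathcal D$ of weight $(2^m)$. After multiplying $\delta$ by a high power of their product, we may assume that every $\beta-\alpha_j$ is a partition, of size $l$ say.

If $h\in M_\mu$ and $\delta h=\sum t_jh_j$, then the uniqueness of the $t_j$ gives $t_j\in\mathcal D_{\mu+\beta-\alpha_j}$. Together with $\bigoplus\mathcal Dh_j\subseteq M$, this shows
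\[
\sum_j\dim\mathcal D_{\mu-\alpha_j}\le\dim M_\mu\le\sum_j\dim\mathcal D_{\mu+\beta-\alpha_j}.
\]
Multiply by $f^\mu$, sum over $\mu\vdash n$, and use (a), (b) and $a_{n+1}/a_n\to d$. With $\varepsilon_n=\langle\mathcal D\rangle_n/a_n\le1$ we get
\[
r\varepsilon_{n-k}-o(1)\le\langle M\rangle_n/a_n\le r\varepsilon_{n+l}+o(1).
\]
For $M=H(\CC)$ the middle term is $1$ and $r$ is some $r_0\ge1$, so $\varepsilon_n\to1/r_0$. For general $M$ the limit is therefore $r/r_0$.
\end{proof}

\subsection{Existence of the limit}

Let $N=\dim A$. Let $R_\lambda$ be the space of highest weight vectors of weight $\lambda$ among the maps $A^N\to A$ defined by noncommutative polynomials in $x_1,\ldots,x_N$. We use two standard facts \cite[Chapter 12]{Dre}. First,
\[
c_n(A)=\sum_\lambda f^\lambda\dim R_\lambda ,
\]
summed over the partitions of $n$ with at most $N$ parts. Second, every $h\in R_\lambda$ comes from a multilinear polynomial with one alternating set for each column of $\lambda$, of size the height of that column, by substituting $x_1,x_2,\ldots$ for the variables of each set.

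\begin{theorem}\label{thm:const}
Every basic algebra $A$, unital or not, satisfies $c_n(A)\simeq Cn^{\frac{q-d}{2}+s}d^n$ for some $C>0$.
\end{theorem}

\begin{proof}
Write $\lambda=(\mu,\nu)$, where $\mu$ consists of the first $d$ rows. Let $V$ be the $G$-module of polynomial maps $\Hom(\bar A,J)\times J^{N-d}\to A$ of degree at most $s$. For $h\in R_\lambda$ define $\tilde h\in H(V)_\mu$ by
\[
\tilde h(\xi_1,\ldots,\xi_d)(\theta,z)=h(\xi_1+\theta\xi_1,\ldots,\xi_d+\theta\xi_d,\,z_1,\ldots,z_{N-d}).
\]
The map $h\mapsto\tilde h$ is injective. Indeed, the tuples for which $\bar x_1,\ldots,\bar x_d$ is a basis of $\bar A$ are dense in $A^N$. For such a tuple there is a $\theta$ with $x_i=\bar x_i+\theta\bar x_i$ for $i\le d$. The later $x_j$ can be moved into $J$ by subtracting linear combinations of $x_1,\ldots,x_d$, which does not change the value of $h$. Since $\tilde h$ has degree $|\nu|$ in $z$, we also see that $R_\lambda=0$ for $|\nu|>s$.

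For $|\nu|\le s$, let $M^\nu\subseteq H(V)$ be the sum of the images of the spaces $R_{(\mu,\nu)}$ with $\mu_d>s$. The hook formula gives $f^{(\mu,\nu)}\le\binom n{|\nu|}f^\mu f^\nu$, and the ratio of the two sides tends to $1$ uniformly in balanced $\mu$. Indeed, only the hooks of the boxes of $\mu$ in the first $\nu_1$ columns change. They have length at least $\mu_d-s$ and grow by at most $s$. The terms with $|\nu|<s$ thus contribute $O(n^{s-1}a_n)$ to $c_n(A)$, and by (a)
\begin{equation}\label{eq:last}
c_n(A)=\binom ns\sum_{\nu\vdash s}f^\nu\langle M^\nu\rangle_{n-s}+o(n^sa_n).
\end{equation}

We claim that $M^\nu$ is a $\mathcal D$-module when $\nu\vdash s$. Let $h\in R_{(\mu,\nu)}$ with $\mu_d>s$, and let $p$ be a multilinear polynomial from which $h$ comes. Column $s+1$ of $(\mu,\nu)$ has height exactly $d$; let $Y$ be the corresponding alternating set. The first $s$ columns contain $s$ boxes below row $d$, so by $(*)$, $p$ vanishes whenever a variable of $Y$ takes a value in $J$. Repeated use of Lemma \ref{lem:absorb} with $L=\bar A$ shows that $t(\bar x_1,\ldots,\bar x_d)\,h$ is defined by a noncommutative polynomial for every $t\in\mathcal T$. If $t\in\mathcal D_\alpha$, this product lies in $R_{(\mu+\alpha,\nu)}$ and its image in $H(V)$ is $t\tilde h$. This proves the claim.

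By Lemma \ref{lem:rank} and \eqref{eq:last}, $c_n(A)/(n^sa_n)$ converges. The limit is positive by Theorem \ref{thm:lower}, and Lemma \ref{lem:an}(2) finishes the proof.
\end{proof}

\end{document}
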